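\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{clt}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Trace}{Trace}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Proof of Gaussian Fluctuation for Particle Counts in the Airy and Bessel Random Point Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Soshnikov's joint Central Limit Theorem for the numbers of particles in consecutive intervals of the Airy and Bessel random point fields. It includes the variance asymptotics with bounded error, with the constants in their corrected form. Normality follows from one operator identity for the modulus of the characteristic function, together with Cram\'er's decomposition theorem. All variances and covariances, for both fields, follow from one positive integral cut into two pieces.
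\end{abstract}

\section{Introduction and Formulation of Results}

The eigenvalues of a large random hermitian matrix are spread much more evenly than independent points. An interval that holds $L$ of them on average has a number variance of order $\log L$. Costin and Lebowitz ([CL]) showed that in the bulk of the spectrum these small fluctuations are Gaussian, and Soshnikov ([So1]) did the same at the edges. Our purpose is to simplify the proof of his result.

A random point field $\{x_j\}$ on $\R$ is determinantal with kernel $K$ if its correlation functions are
$\rho_k(x_1,\dots,x_k)=\det(K(x_i,x_j))_{i,j=1}^k$.
We write $\#(I)$ for the number of particles in $I$ and $\chi_I$ for the indicator of $I$. The rescaled largest eigenvalues of the Gaussian Unitary Ensemble converge to the Airy random point field ([F], [TW1]), whose kernel is
\begin{equation}\label{airy}
\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty \Ai(x+s)\Ai(y+s)\,ds .
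\end{equation}
For this field put $\nu_1(T)=\#((-T,+\infty))$ and $\nu_k(T)=\#((-kT,-(k-1)T])$ for $k\ge2$.

\begin{theorem}
As $T\to+\infty$,
\[
\Var\nu_1(T)=\frac{3}{4\pi^2}\log T+O(1),\qquad
\Var\nu_k(T)=\frac{3}{2\pi^2}\log T+O(1)\quad(k\ge2).
\]
The sequence $(\nu_k(T)-E\nu_k(T))/\sqrt{\Var\nu_k(T)}$, $k\ge1$, converges in distribution to
\begin{equation}\label{xi}
\xi_1=\eta_1,\qquad \xi_k=\frac{\eta_k-\eta_{k-1}}{\sqrt2}\quad(k\ge2),
\end{equation}
where the $\eta_k$ are independent $N(0,1)$ variables. Thus $E\xi_1\xi_2=-1/\sqrt2$, $E\xi_k\xi_{k+1}=-1/2$ for $k\ge2$, and $E\xi_k\xi_l=0$ for $|k-l|>1$.
\end{theorem}

The smallest eigenvalues of the Laguerre ensemble lead instead to the Bessel random point field of order $\alpha>-1$ ([F], [TW2]). It lives on $(0,+\infty)$ and has the kernel
\begin{multline}\label{bessel}
\frac{J_\alpha(\sqrt x)\sqrt y\,J_\alpha'(\sqrt y)-\sqrt x\,J_\alpha'(\sqrt x)J_\alpha(\sqrt y)}{2(x-y)}\\
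=\frac14\int_0^1J_\alpha(\sqrt{sx})J_\alpha(\sqrt{sy})\,ds .
\end{multline}
Here put $\nu_k(T)=\#(((k-1)T,kT])$ for $k\ge1$.

\begin{theorem}
As $T\to+\infty$, $E\nu_k(T)=\pi^{-1}(\sqrt k-\sqrt{k-1})\sqrt T+O(1)$ and
\[
\Var\nu_1(T)=\frac{1}{4\pi^2}\log T+O(1),\qquad
\Var\nu_k(T)=\frac{1}{2\pi^2}\log T+O(1)\quad(k\ge2).
\]
The normalized sequence again converges in distribution to \eqref{xi}.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of [So1], with two necessary corrections. The Airy constant is printed there as $11/(12\pi^2)$. Also, all the $\nu_k$ are given the same leading variance, and $E\xi_1\xi_2$ the value $-1/2$, although the first interval has one moving endpoint and the others have two. The corrections are not ours. A footnote in [CC] attributes the first to H\"agg (see also [LS], \S6.1), and the values above agree with [CC] and [Ch].
\end{remark}

\begin{remark}
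Normality for a single interval has a very short proof, because the count is a sum of independent Bernoulli variables ([HKPV], Theorem 24). That argument does not by itself give joint laws. For these one estimates cumulants of every order ([So1]; [BD], Theorem 4.1), or expands the Laplace functional in traces and bounds the terms by commutators ([DL], Proposition A.11). We replace these expansions by the product of two determinants.

The variance is found in [So1] by expanding the kernel in six double series and evaluating a long list of integrals. Gustavsson ([G], \S5), working with the G.U.E., starts from the same positive integral as we do. He divides it into several regions and obtains the leading term, with a $\log\log$ error (see [LS], Theorem 6.3). His is the closest argument to ours that we know. Riemann--Hilbert analysis ([BB], [CC], [Ch]) gives asymptotics sharper than Theorems 1 and 2, at much greater length. We get the bounded error from the first term of the Airy and Bessel asymptotics, and the only oscillatory integral we meet is $\int_1^\infty v^{-1}\cos 2v\,dv$.
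\end{remark}

In \S2 we prove a general limit theorem. Theorem 1 is proved in \S3, and in \S4 we check that the same proof applies to the Bessel kernel.

\section{The Central Limit Theorem by Symmetrization}

Consider a determinantal random point field whose kernel $K$ defines a locally trace class hermitian operator with $0\le K\le1$. Let $I$ be a Borel set with $E\#(I)=\int_IK(x,x)\,dx<\infty$, so that $A=\chi_IK\chi_I$ is trace class. By a test function we mean a bounded measurable function $h$ that vanishes outside such a set. We put $S(h)=\sum_jh(x_j)$, and we also write $h$ for the operator of multiplication by $h$.

\begin{clt}
Take a sequence of such fields and real test functions $f_n$ with $\|f_n\|_\infty\to0$ and $\Var S(f_n)\to\sigma^2\in(0,\infty)$. Then $S(f_n)-ES(f_n)$ converges in distribution to $N(0,\sigma^2)$.
\end{clt}

\begin{remark}
The statement is known ([BD], [DL]). The choice $f_n=\chi_{I_n}/\sqrt{\Var\#(I_n)}$ gives the Costin--Lebowitz theorem in the general form of [So1], \S2.
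\end{remark}

We use two standard formulas (see [So2]), obtained by writing the left sides in terms of correlation functions. For a complex test function $h$, with $\Var Z=E|Z-EZ|^2$,
\begin{gather}
E\prod_j(1+h(x_j))=\det(1+hA),\label{gen}\\
\Var S(h)=\int|h(x)|^2K(x,x)\,dx-\iint h(x)\overline{h(y)}\,|K(x,y)|^2dx\,dy.\label{var1}
\end{gather}
The right side of \eqref{var1} is $\Trace(\bar h(1-A)hA)$. It can also be rearranged as
\begin{equation}\label{var2}
\Var S(h)=\frac12\iint|h(x)-h(y)|^2|K(x,y)|^2dx\,dy+\int|h(x)|^2w(x)\,dx,
\end{equation}
where $w(x)=K(x,x)-\int|K(x,y)|^2dy$ is the diagonal of $K-K^2$. Thus $w\ge0$, and $w=0$ when $K$ is a projection.

\begin{lemma}
Let $f$ be a real test function and $h=e^{if}-1$. Then
\[
|Ee^{iS(f)}|^2=\det(1-D),\qquad D=A^{1/2}\bar h(1-A)hA^{1/2}.
\]
Moreover $0\le D\le\|f\|_\infty^2$ and $\Trace D=\Var S(h)$.
\end{lemma}

\begin{proof}
Since $|1+h|=1$, we have $h+\bar h=-\bar hh$, and therefore
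\[
(1+\bar hA)(1+hA)=1-\bar h(1-A)hA .
\]
By \eqref{gen}, the determinant of the left side is $|Ee^{iS(f)}|^2$. Moving a Hilbert--Schmidt factor $A^{1/2}$ from the end of $\bar h(1-A)hA$ to the front produces $D$, and changes neither the determinant nor the trace. The bounds on $D$ follow from $0\le A\le1$ and $|h|\le|f|$.
\end{proof}

The identity in this proof is a variant of the classical relation $T^*T=1-H^*H$ between the Toeplitz and Hankel operators of a unimodular symbol. It says nothing about the argument of $Ee^{iS(f)}$. We can do without the argument because of Cram\'er's theorem ([Fe], \S XV.8): \emph{if the sum of two independent random variables is normal, then each of them is normal.}

\begin{proof}[Proof of the Theorem]
Put $Z_n=S(f_n)-ES(f_n)$. Fix $t\in\R$ and apply Lemma 1 to $tf_n$, calling the resulting operator $D_n$. Since $|e^{ip}-e^{iq}|^2=(1+o(1))(p-q)^2$ as $p,q\to0$, and both terms of \eqref{var2} are nonnegative,
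\[
\Trace D_n=\Var S(e^{itf_n}-1)=(1+o(1))\,t^2\Var S(f_n)\to\sigma^2t^2 .
\]
Also $D_n\ge0$ and $\|D_n\|\to0$, so $\log\det(1-D_n)=-(1+o(1))\Trace D_n$. Hence
\[
|Ee^{itZ_n}|^2\to e^{-\sigma^2t^2}.
\]
The $Z_n$ are centered and bounded in $L^2$. They are therefore tight, and every subsequential limit $Z$ is centered. If $Z'$ is an independent copy of $Z$, the last display says that $Z-Z'$ has the law $N(0,2\sigma^2)$. By Cram\'er's theorem $Z$ is normal, so its law is $N(0,\sigma^2)$.
\end{proof}

\section{Proof of Theorem 1}

Reflect the Airy field in the origin, and let $N(T)$ be the number of reflected particles in $(-\infty,T)$. The kernel becomes
\begin{equation}\label{form}
K(x,y)=\frac{a(x)b(y)-b(x)a(y)}{\pi(y-x)},
\end{equation}
with $a(x)=\sqrt\pi\Ai(-x)$ and $b(x)=\sqrt\pi\Ai'(-x)$. Put $\theta(x)=cx^\gamma$, where $c=2/3$ and $\gamma=3/2$, and put $\phi=\pi/4$. We shall use only that $c,\gamma>0$ and the following classical facts.

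\begin{enumerate}
\item[(i)] $K$ is an orthogonal projection in $L^2(\R)$.
\item[(ii)] The functions $a(x)^2$, $b(x)^2$ and $K(x,x)$ are integrable on every half-line $(-\infty,T)$.
\item[(iii)] As $x\to+\infty$, we have $K(x,x)=O(\theta'(x))$ and
\begin{align*}
a(x)&=x^{-1/4}\bigl(\cos(\theta(x)-\phi)+O(1/\theta(x))\bigr),\\
b(x)&=x^{1/4}\bigl(\sin(\theta(x)-\phi)+O(1/\theta(x))\bigr).
\end{align*}
\end{enumerate}

For (i), note that the operator $U$ with kernel $\Ai(x+y)$ is self-adjoint and unitary, because the Fourier transform $e^{i\omega^3/3}$ of $\Ai$ has modulus one. The operator \eqref{airy} is $U\chi_{(0,\infty)}U$. The formulas for $a$ and $b$ are the leading terms of the Airy asymptotics, and both functions decay exponentially at $-\infty$ ([N], \S9.7). Finally $a'=-b$ and $b'=xa$, so $\pi K(x,x)=xa^2+b^2$. This gives the statements about $K(x,x)$.

\begin{proposition}
As $T\to+\infty$, with $\lambda>1$ fixed,
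\[
\Var N(T)=\frac{\gamma}{2\pi^2}\log T+O(1),\qquad \Cov(N(T),N(\lambda T))=O(1).
\]
\end{proposition}

By (i), the last term of \eqref{var2} vanishes. Polarizing the other term gives
\begin{equation}\label{quadrant}
\Cov(N(T),N(T'))=\int_{-\infty}^T\int_{T'}^{\infty}K(x,y)^2\,dy\,dx,\qquad T\le T'.
\end{equation}
We first bound the part of this integral that lies away from the diagonal.

\begin{lemma}
For fixed $\lambda>1$, the integral of $K^2$ over the set $\{x<T<y,\ y\ge\lambda x\}$ is $O(1)$.
\end{lemma}

\begin{proof}
On this set $y-x\ge(1-1/\lambda)y$, so \eqref{form} and (iii) give
\[
K(x,y)^2\le C_\lambda\bigl(a(x)^2y^{-3/2}+b(x)^2y^{-5/2}\bigr).
\]
By (ii) and (iii), the integrals of $a^2$ and $b^2$ over $x<T$ are $O(T^{1/2})$ and $O(T^{3/2})$. The integrals of $y^{-3/2}$ and $y^{-5/2}$ over $y>T$ are $O(T^{-1/2})$ and $O(T^{-3/2})$.
\end{proof}

Near the corner $x=y=T$ we take $\theta$ as the new variable, as in [So1].

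\begin{lemma}
Let $L=\theta(T)$ and $\Delta=\{0<x<T<y,\ \theta(y)-\theta(x)<L/2\}$. Then
\[
\iint_\Delta K(x,y)^2\,dx\,dy=\frac1{2\pi^2}\log L+O(1).
\]
\end{lemma}

\begin{proof}
In the variables $u=\theta(x)$ and $v=\theta(y)-\theta(x)$, the set $\Delta$ is the triangle $0<v<L/2$, $L-v<u<L$, and
\[
K^2\,dx\,dy=Q^2\,du\,dv,\qquad Q=\frac{K(x,y)}{\sqrt{\theta'(x)\theta'(y)}} .
\]
Note that $u>L/2$, so (iii) applies to both $x$ and $y$. Since $K(x,y)^2\le K(x,x)K(y,y)$, we have $Q=O(1)$. Thus the part $v<1$, which has area $1/2$, contributes $O(1)$.

Let $v\ge1$. We have $y/x=(1+v/u)^{1/\gamma}$ with $v/u<1$, so any fixed power function varies on $[x,y]$ by a factor $1+O(v/L)$. Apply this to the powers $\pm1/4$ in (iii), where the errors $O(1/L)$ are also $O(v/L)$. We get
\[
a(x)b(y)-b(x)a(y)=\sin v+O(v/L).
\]
Apply it next to $\theta'$. Since $v=(y-x)\theta'(s)$ for some $s\in[x,y]$, we get
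\[
\frac1{(y-x)\sqrt{\theta'(x)\theta'(y)}}=\frac{1+O(v/L)}{v}.
\]
Consequently, uniformly in this part of the triangle,
\[
Q=\frac{\sin v}{\pi v}+O\Bigl(\frac1L\Bigr),\qquad
Q^2=\frac{\sin^2v}{\pi^2v^2}+O\Bigl(\frac1{vL}\Bigr).
\]
For fixed $v$, the variable $u$ runs over an interval of length $v$. So this part contributes
\[
\int_1^{L/2}\Bigl(\frac{1-\cos2v}{2\pi^2v}+O\Bigl(\frac1L\Bigr)\Bigr)dv=\frac1{2\pi^2}\log L+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition 1]
For $T'=\lambda T$, the domain in \eqref{quadrant} lies in the set of Lemma 2, so the covariance is $O(1)$. For $T'=T$, a point of the domain outside $\Delta$ has either $x\le0$ or $\theta(y)\ge\theta(x)+L/2\ge\frac32\theta(x)$. In both cases $y\ge(3/2)^{1/\gamma}x$, so by Lemma 2 these points contribute $O(1)$. Lemma 3 gives the rest, since $\log L=\gamma\log T+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
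Put $\sigma_T^2=\frac{\gamma}{2\pi^2}\log T$. By Proposition 1,
\begin{equation}\label{cov}
\Cov(N(kT),N(lT))=\delta_{k,l}\,\sigma_T^2+O(1),\qquad k,l\ge1 .
\end{equation}
Given real $t_1,\dots,t_m$, not all zero, let $f_T=\sigma_T^{-1}\sum_kt_k\chi_{(-\infty,kT)}$. This is a test function by (ii). It satisfies $\|f_T\|_\infty\to0$, and $\Var S(f_T)\to\sum_kt_k^2$ by \eqref{cov}. The Theorem of \S2 applies to every such linear combination, so
\[
\Bigl(\frac{N(kT)-EN(kT)}{\sigma_T}\Bigr)_{k=1}^m\longrightarrow(\eta_k)_{k=1}^m
\]
in distribution, for every $m$. Now $\nu_1(T)=N(T)$ and $\nu_k(T)=N(kT)-N((k-1)T)$ for $k\ge2$. By \eqref{cov} their variances are $\sigma_T^2+O(1)$ and $2\sigma_T^2+O(1)$ respectively. Hence the normalized sequence converges to \eqref{xi}, and $\gamma=3/2$ gives the stated constants.
\end{proof}

\section{Proof of Theorem 2}

The kernel \eqref{bessel}, extended by zero to the whole line, has the form \eqref{form} with
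\[
a(x)=\sqrt{\pi/2}\;J_\alpha(\sqrt x),\qquad b(x)=-\sqrt{\pi x/2}\;J_\alpha'(\sqrt x)\qquad(x>0),
\]
and $a=b=0$ for $x\le0$. We check (i)--(iii) with $\theta(x)=\sqrt x$ and $\phi=\alpha\pi/2+\pi/4$.

The Hankel transform $U$, with kernel $\frac12J_\alpha(\sqrt{xy})$, is self-adjoint and unitary in $L^2(0,\infty)$ for every $\alpha>-1$. Indeed, the Laguerre functions $x^{\alpha/2}e^{-x/2}L_n^\alpha(x)$ form an orthogonal basis of eigenfunctions, with eigenvalues $(-1)^n$ ([Le], \S4.20). By \eqref{bessel}, $K=U\chi_{(0,1)}U$, which proves (i). Near zero the functions $a^2$, $b^2$ and $K(x,x)$ are $O(x^\alpha)$, which proves (ii).

The formulas for $a$ and $b$ in (iii) are the leading terms of Hankel's expansions ([N], \S10.17). Bessel's equation reads $2xa'=-b$, $2xb'=(x-\alpha^2)a$. Therefore
\[
\pi K(x,x)=ab'-a'b=\frac{R(x)}{2x},\qquad R(x)=(x-\alpha^2)a^2+b^2=\sqrt x+O(1)
\]
as $x\to+\infty$, and this completes (iii). The argument of \S3, with $\gamma=1/2$, now gives the variances and the limit law.

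It remains to find the mean. The same differential equations give $R'=a^2$ and $2x(ab)'=(x-\alpha^2)a^2-b^2$, so that
\[
\pi K(x,x)=(R-ab)'-\frac{\alpha^2a^2}{x}.
\]
For $x\ge1$ we have $ab=O(1)$ and $a^2/x=O(x^{-3/2})$. Integrating from $1$ to $T$ and using (ii), we obtain $EN(T)=\sqrt T/\pi+O(1)$. The formula for $E\nu_k(T)$ follows by subtraction. \qed

\end{document}
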